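\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem*{theorem}{\bf Theorem}
\newtheorem{lem}{\sc Lemma}[section]
\newtheorem{prop}[lem]{\sc Proposition}

\def\Oc{{\mathcal O}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}

\begin{document}
\title[Globally generated bundles in arbitrary characteristic]
{Globally Generated Vector Bundles on $\P^n$ with Small $c_1$ in Arbitrary Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, over an algebraically closed field of any characteristic, the globally generated vector bundles on $\P^n$ with $c_1=3$, and those with arbitrary $c_1\le n/2$. When $n\ge c_1(3c_1-1)/2+2$, the same classification holds if one only assumes that the restriction to each line is globally generated. For $c_1=4$ the answer depends on the characteristic: the conjecture of Anghel, Coand\u a and Manolache fails on $\P^5$ in characteristic $2$.
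\end{abstract}
\maketitle

\section{Introduction}

We work over an algebraically closed field $k$ of arbitrary characteristic, and $n\ge 2$. We write $mE$ for a direct sum of $m$ copies of $E$, $E_\Lambda$ for the restriction of $E$ to a linear subspace $\Lambda$ (the fibre, if $\Lambda$ is a point), and $H^i_*(E)$ for $\bigoplus_j H^i(E(j))$. A bundle \emph{splits} if it is a direct sum of line bundles.

In characteristic $0$, the globally generated vector bundles on $\P^n$ were classified for $c_1\le2$ in \cite{SU1}, for $c_1=3$ in \cite{AM}, \cite{Ma}, \cite{SU2}, for $c_1=4$ in \cite{ACM1} and, up to one case, for $c_1=5$ in \cite{ACM2}, \cite{ACM3}. Nef bundles with $c_1\le3$ are treated in \cite{PSW} and \cite{Oh}. These papers use tools which fail in positive characteristic, such as generic smoothness and vanishing theorems of Kodaira type.

Call $E$ \emph{standard} if there is an exact sequence
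$$0\to B^\vee\to A\to E\to 0$$
in which $A$ and $B$ are direct sums of line bundles of degrees $\ge0$. Say that $E$ \emph{comes from} $E_0$ if there is an exact sequence $0\to s\Oc\to E_0\oplus t\Oc\to E\to0$. In these terms, the conjecture of \cite{ACM1}, stated in characteristic $0$, says that a globally generated bundle with $c_1<n$ is standard or comes from $\Omega^1(2)$ or $\Omega^{n-2}(n-1)$.

Our result is the following.

\begin{theorem}
Let $E$ be a vector bundle on $\P^n$ with $c_1(E)=c\ge2$.

(i) If $E$ is globally generated and $c=3$, then $E$ is standard, with these exceptions:

-- on $\P^3$, the bundles which come from $\Omega^1(2)\oplus\Oc(1)$ or $\Omega^1(2)\oplus T(-1)$;

-- on $\P^4$, the bundles which come from $\Omega^1(2)$ or $\Omega^2(3)$.

(ii) If $E$ is globally generated and $n\ge2c$, then there is an exact sequence
\begin{equation}\label{res}
0\to\bigoplus_{j=1}^b\Oc(-b_j)\to t\Oc\oplus\bigoplus_{i=1}^a\Oc(a_i)\to E\to0,
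\end{equation}
where the $a_i$, $b_j$ are positive integers and $\sum a_i+\sum b_j=c$.

(iii) If $E_L$ is globally generated for every line $L$ and $n\ge c(3c-1)/2+2$, then $E$ has a resolution \eqref{res}. In particular $E$ is globally generated.

(iv) If $\operatorname{char}k=2$, there is a globally generated bundle of rank $4$ on $\P^5$ with $c_1=4$ which is not standard and comes neither from $\Omega^1(2)$ nor from $\Omega^3(4)$.
\end{theorem}

For $c=3$ and $n\ge3$, the minimal resolution of a standard bundle has the form \eqref{res}. This gives the split bundles and the seven resolutions of \cite{AM}. So (i) extends the theorem of \cite{AM} to every characteristic, and (iv) shows that $3$ is the last value of $c_1$ for which this is possible.

In characteristic $0$ one can also reach (ii) through Griffiths' vanishing theorem; the point of (ii) is that it holds without that tool. As far as we know, (iii) is new even over $\mathbb C$. It applies to all nef bundles, but assumes nothing about curves other than lines.

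The natural goal is the conjecture of \cite{ACM1} in every characteristic, and (iv) disproves it. We do not know whether every globally generated bundle with $c+2\le n<2c$ is standard in positive characteristic, nor whether the bound in (iii) can be made linear.

Several ideas are borrowed. The reductions {\bf B} and {\bf C} below are from \cite{AM}, \cite{SU2} and \cite{ACM1}. Lemma~\ref{chern} adapts the Chern polynomial method for uniform bundles of \cite{EHS}, and the bundle $U$ of Section~\ref{lines} appears, for uniform bundles, in \cite{DGZ}. The dimension count in Proposition~\ref{split} is the Ionescu--Wi\'sniewski inequality, which is used in arbitrary characteristic in \cite{Fe}. The example in (iv) rests on Tango's construction \cite{Ta}, in the geometric form given in \cite{Fa}.

\section{Preliminaries}

We collect the general facts which will be used. They hold in any characteristic.

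\begin{itemize}
\item[{\bf A.}] (Horrocks \cite{Ho}) If $H^i_*(E)=0$ for $0<i<n$, then $E$ splits.

\item[{\bf B.}] Let $n\ge3$, let $H$ be a hyperplane, and let $0\to L_1\to L_0\to E_H\to0$ be a minimal resolution by split bundles. If $H^1_*(E)=0$, then $E$ has a resolution of the same shape, because $H^0_*(E_H)$ is the quotient of $H^0_*(E)$ by a regular linear form. The hypothesis follows from $H^1_*(E_H)=0$, so it holds if $n\ge4$ or if $L_1=0$. In particular, $E$ is standard if its restriction to one linear subspace of dimension $\ge3$ is standard.

\item[{\bf C.}] Call two bundles $E$, $F$ \emph{partners} if there is an exact sequence
$$0\to F^\vee\to W\otimes\Oc\to E\to0.$$
The relation is symmetric and passes to linear subspaces. If $W=H^0(E)$ we write $F=P(E)$. For instance $P(\Oc(1))=T(-1)$ and $P(\Omega^1(2))=\Omega^{n-2}(n-1)$. Partners have the same $c_1$, and $c_2(E)+c_2(F)=c_1^2$. For $j\ge-n$, Serre duality gives $H^n(E(j))=0$ and
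\begin{equation}\label{dual}
H^i(E(j))\cong H^{n-1-i}(F(-j-n-1))^\vee,\qquad 1\le i\le n-1.
\end{equation}

If $F$ comes from a globally generated bundle $F_0$, then $E$ comes from $P(F_0)$. Indeed, $F^\vee\to W\otimes\Oc$ factors through $H^0(F)^\vee\otimes\Oc$, which gives an exact sequence
$$0\to H^0(F)^\vee\otimes\Oc\to P(F)\oplus(W\otimes\Oc)\to E\to0,$$
and $P(F)\cong P(F_0)$ because $H^1(\Oc)=0$. The same construction shows that a standard bundle comes from $A\oplus P(B)$. The bundle $P(A\oplus P(B))$ is standard, and so is any bundle which comes from a standard one. Hence $E$ is standard if and only if $F$ is.

\item[{\bf D.}] If $E$ is globally generated, then $c_i(E)\ge0$ for all $i$, and every subsheaf of $E$ has first Chern class $\le c_1(E)$.

If $\mathcal E$ is a globally generated torsion free sheaf of rank $\rho\ge1$, then $\rho-1$ general sections are independent outside a set of codimension $\ge2$. They give an exact sequence
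$$0\to(\rho-1)\Oc\to\mathcal E\to I_Y(c_1(\mathcal E))\to0.$$
If $\mathcal E$ has homological dimension $\le1$, then $Y$ is empty or of pure codimension $2$.

\item[{\bf E.}] If a nonzero element of $H^1(E(-l))$ is annihilated by all linear forms, then it is the image of a generator of $H^1(\Omega^1)$ under some morphism $\Omega^1(l)\to E$. This follows by applying $\operatorname{Hom}(-,E)$ to the Euler sequence.

\item[{\bf F.}] (cf.\ \cite[Lemma 5.1]{Ha}) If a bilinear map $V_1\times V_2\to V_3$ of finite dimensional spaces, with $V_1,V_2\neq0$, sends every pair of nonzero vectors to a nonzero vector, then $\dim V_3\ge\dim V_1+\dim V_2-1$.
\end{itemize}

\section{Vector Bundles on $\P^2$}\label{plane}

In this section and the next, $E$ and $F$ are partners with $c_1=3$. The first lemma holds for every $n\ge2$.

\begin{lem}\label{two}
If $H^0(E(-2))\ne0$, then $E$ splits or has a resolution
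$$0\to\Oc(-1)\to t\Oc\oplus\Oc(2)\to E\to0.$$
\end{lem}

\begin{proof}
Let $a$ be maximal with $H^0(E(-a))\ne0$. By {\bf D}, $a$ is $2$ or $3$. We may assume that $E$ has rank $r\ge2$. The sheaf $E/\Oc(a)$ is torsion free of homological dimension $\le1$, so {\bf D} gives
$$0\to\Oc(a)\oplus(r-2)\Oc\to E\to I_Y(3-a)\to0.$$
If $Y$ is empty, $E$ splits. Otherwise $a=2$ and $Y$ is a linear subspace of codimension $2$, since $I_Y(3-a)$ is globally generated. Its Koszul resolution gives the resolution of $E$.
\end{proof}

Now let $n=2$.

I. {\bf Assume} $H^0(E(-2))\ne0$ or $H^0(F(-2))\ne0$. Then $E$ is standard, by Lemma~\ref{two} and {\bf C}.

II. {\bf Assume} $H^0(E(-2))=H^0(F(-2))=0$. By \eqref{dual}, $E$ is $0$-regular. In its minimal resolution $0\to L_1\to L_0\to E\to0$, the summands of $L_0$ therefore have degree $0$ or $1$, and those of $L_1$ have degree $-1$ or $0$. So $E$ is standard. We record that in this case
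\begin{equation}\label{p2}
H^1(E(j))=0\ \text{ for } j\ge-1,\qquad h^1(E(-2))=c_2(E)-3,
\end{equation}
the second formula being Riemann--Roch.

\section{Vector Bundles on $\P^3$, $\P^4$ or $\P^5$}

By Lemma~\ref{two} and {\bf C}, we may assume throughout this section that
$$H^0(E(-2))=H^0(F(-2))=0.$$

\begin{lem}\label{one}
Let $n\ge3$ and suppose that $H^1(E(j))=0$ for $j\le-3$. Suppose also that for every hyperplane $H$ one has $h^1(E_H(-2))\le1$ and $H^1(E_H(j))=0$ for $j\ge-1$. Then $H^1_*(E)=H^1(E(-2))$, and this space has dimension $\le1$.
\end{lem}

\begin{proof}
The space $H^1(E(-2))$ embeds in $H^1(E_H(-2))$. For $j\ge-1$, every nonzero linear form maps $H^1(E(j-1))$ onto $H^1(E(j))$. So $h^1(E(-1))\le1$, and some nonzero linear form annihilates $H^1(E(-2))$. Hence $H^1(E(j))=0$ for $j\ge-1$.
\end{proof}

\begin{lem}\label{omega}
Let $n\ge3$. Suppose that $H^1_*(E)=H^1(E(-2))$ has dimension $1$ and that $H^i_*(E)=0$ for $2\le i\le n-2$. Then there is an exact sequence
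$$0\to s\Oc\oplus v\Oc(-1)\to\Omega^1(2)\oplus u\Oc(1)\oplus t\Oc\to E\to0,$$
and so $n-1+u+v=3$.
\end{lem}

\begin{proof}
By \eqref{dual}, $E$ is $0$-regular, so $H^0_*(E)$ is generated in degrees $-1$ and $0$. Add the evaluation maps of $H^0(E(-1))$ and $H^0(E)$ to the morphism $\Omega^1(2)\to E$ given by {\bf E}. The resulting morphism is surjective on $H^0_*$ and bijective on $H^1_*$, so its kernel $K$ splits by {\bf A}. We have $H^0(K(-1))=0$ by construction, and $H^n(K(1-n))=0$ because $H^{n-1}(E(1-n))=0$. So the summands of $K$ have degree $0$ or $-1$.
\end{proof}

I. {\bf Assume} $n=3$.

(a) \emph{No plane $\Pi$ has $H^0(E_\Pi(-2))\ne0$.} Suppose that $\Pi$ is such a plane. If $E_\Pi$ splits, then $E$ splits by {\bf B}, and $H^0(E(-2))\ne0$. So $E_\Pi$ has the resolution of Lemma~\ref{two}. In particular $c_2(E)=3$ and $H^1(E_\Pi(j))=0$ for $j\ge-1$.

Riemann--Roch gives $\chi(E(-2))=(c_3(E)-1)/2$, and this integer is $\ge0$ by {\bf D}. On the other hand $\chi(E(-2))=-h^1(E(-2))$ by \eqref{dual}. Hence $H^1(E(j))=0$ for $j=-2$, and then for all $j\ge-2$.

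If $H^1_*(E)\ne0$, then {\bf E} gives a morphism $\Omega^1(l)\to E$ with $l\ge3$ which is nonzero on $H^1_*$. It cannot factor through a line bundle, so its image has rank $2$ or $3$. In rank $3$ the image has $c_1=3l-4\ge5$. In rank $2$ the kernel is a line bundle of degree $\le l-2$, so the image has $c_1\ge2l-2\ge4$. Both contradict {\bf D}. So $H^1_*(E)=0$, and {\bf B} gives $H^0(E(-2))\ne0$, a contradiction.

(b) By (a), applied to $E$ and to $F$, the formulas \eqref{p2} hold on every plane $\Pi$. After interchanging $E$ and $F$ we may assume $c_2(E)\le4$, so that $h^1(E_\Pi(-2))\le1$.

For $j\le-2$, every nonzero linear form maps $H^1(E(j-1))$ injectively into $H^1(E(j))$. For $j=-2$ the cokernel has dimension $\le1$. By {\bf F}, $H^1(E(-3))=0$, and so $H^1(E(j))=0$ for all $j\le-3$. Thus Lemma~\ref{one} applies.

If $H^1_*(E)=0$, then $E$ is standard by Section~\ref{plane} and {\bf B}. Otherwise Lemma~\ref{omega} gives $u+v=1$. The case $v=1$ has $c_2(E)=5$, so $u=1$ and $E$ comes from $\Omega^1(2)\oplus\Oc(1)$. By {\bf C}, $F$ then comes from $\Omega^1(2)\oplus T(-1)$.

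II. {\bf Assume} $n=4$. By {\bf B} we may assume that no hyperplane restriction $E_H$ is standard. By I, $H^1_*(E_H)$ and $H^1_*(F_H)$ then have dimension $1$ and lie in degree $-2$, for every $H$. Consider the exact sequence
$$H^1(E(-2))\to H^1(E_H(-2))\to H^2(E(-3))\cong H^1(F(-2))^\vee.$$
After interchanging $E$ and $F$, we may assume $H^1(E(-2))\ne0$.

The restriction sequence gives $H^1(E(j))=0$ for $j\le-3$. So Lemma~\ref{one} applies, and $H^1_*(E)\to H^1_*(E_H)$ is bijective. The equation of $H$ therefore acts injectively on $H^2_*(E)$, which must vanish. By Lemma~\ref{omega}, $E$ comes from $\Omega^1(2)$. By {\bf C}, $F$ comes from $\Omega^2(3)$.

III. {\bf Assume} $n=5$. Suppose that no $E_H$ is standard. After interchanging $E$ and $F$ we may assume $c_2(E)\le4$. On $\P^4$ the bundle $\Omega^2(3)$ has $c_2=5$, so by II every $E_H$ comes from $\Omega^1_H(2)$.

Then $H^2_*(E_H)=0$, which forces $H^2_*(E)=H^3_*(E)=0$. Hence $H^1(E(-2))\ne0$, while $H^1(E(j))=0$ for $j\le-3$ as before. Lemmas~\ref{one} and~\ref{omega} give $4+u+v=3$, which is absurd. So $E$ is standard.

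For $n>5$, restrict to a $\P^5$ and apply {\bf B}. This proves (i).

\section{Restriction to Lines}\label{lines}

Say that $E$ is \emph{nonnegative on lines} if $E_L$ is globally generated for every line $L$. Let $E$ be such a bundle, with $c_1(E)=c$.

Let $G$ be the Grassmannian of lines in $\P^n$, with tautological rank $2$ subbundle $\mathcal S$. Let $\Phi=\{(p,L):p\in L\}$, with projections $\mu:\Phi\to\P^n$ and $q:\Phi\to G$. By base change,
$$U=q_*\mu^*E(-1),\qquad \mathcal H=q_*\mu^*E$$
are vector bundles on $G$, and $U$ has rank $c$. Let $\mathcal Y$ be the kernel of $q^*\mathcal S^\vee\to\mu^*\Oc(1)$. There is an exact sequence
\begin{equation}\label{flag}
0\to q^*U\otimes\mathcal Y\to q^*\mathcal H\to\mu^*E\to0.
\end{equation}
Write $x$ for the hyperplane class of $\P^n$ and for its pull-backs, and put $y=c_1(\mathcal Y)$. The rational Chow ring of $\Phi$ is $\Q[x,y]/(h_n,h_{n+1})$, where $(x-y)h_i=x^{i+1}-y^{i+1}$. The classes from $G$ are the symmetric ones. We write $c(E)$ for the total Chern class.

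\begin{lem}\label{chern}
If $n\ge2c$, then $c(E)=N(x)/D(x)$, where
\begin{equation}\label{ND}
N=\prod_{i=1}^a(1+a_ix),\qquad D=\prod_{j=1}^b(1-b_jx),
\end{equation}
and the $a_i$, $b_j$ are positive integers with $\sum a_i+\sum b_j=c$.
\end{lem}

\begin{proof}
Represent the classes $c_i(U)$ by symmetric forms in $x,y$. Put
$$\Psi(t)=\sum_{i=0}^c c_i(U)t^{c-i},\qquad R(x,y)=\Psi(1+x),$$
and let $C(x)$ be the Chern polynomial of $E$. By \eqref{flag}, the class $C(x)R(y,x)$ is symmetric. So the antisymmetric polynomial $R(x,y)C(y)-R(y,x)C(x)$ lies in $(h_n,h_{n+1})$. Antisymmetrizing an expression for it in these generators shows that it lies in $(x^{n+1},y^{n+1})$.

Setting $y=0$, we find that $C$ agrees modulo $x^{n+1}$ with the rational function $\widetilde C(x)=R(x,0)/R(0,x)$. Hence
$$R(x,y)R(y,0)R(0,x)-R(y,x)R(x,0)R(0,y)\in(x^{n+1},y^{n+1}).$$
This polynomial has degree $\le2c\le n$ in each variable, so it is zero. Write $\widetilde C=\prod(1+\lambda x)^{n_\lambda}$, with $\lambda\in\overline\Q{}^*$ and $n_\lambda\in\Z$. After homogenizing, the identity reads
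$$\frac{\Psi(t+x)}{\Psi(t+y)}=\prod_\lambda\Big(\frac{t+\lambda x}{t+\lambda y}\Big)^{n_\lambda}.$$
Factor $\Psi=\prod_{i=1}^c(t+u_i)$ over an algebraic closure $K$ of $\Q(x,y)$. In the group ring of the additive group of $K$, which is a domain, we get
$$([x]-[y])\sum_i[u_i]=\sum_\lambda n_\lambda([\lambda x]-[\lambda y]).$$
Modulo the subgroup $\Z(x-y)$ the left side vanishes. If $\lambda\notin\Z$, the class of $\lambda x$ occurs in only one term on the right, so $n_\lambda=0$. Dividing by $[x]-[y]$ gives $\sum[u_i]=\sum n_\lambda\theta_\lambda$, where for $\lambda>0$
$$\theta_\lambda=\sum_{\substack{i+j=\lambda-1\\ i,j\ge0}}[ix+jy],\qquad
\theta_{-\lambda}=-\sum_{\substack{i+j=\lambda+1\\ i,j\ge1}}[-ix-jy].$$
These elements have disjoint supports. Hence $\lambda n_\lambda\ge0$ for all $\lambda$, and $\sum\lambda n_\lambda=c$.
\end{proof}

For a point $p$, let $G_p\cong\P^{n-1}$ be the space of lines through $p$. Let $h$ be its hyperplane class and $U^p$ the restriction of $U$ to it. Evaluation at $p$ turns each $\sigma\in E_p^\vee$ into a section of $(U^p)^\vee$. This section vanishes at $L$ exactly when $\sigma$ kills the positive summands of $E_L$, that is, when $\sigma$ extends to a section of $E_L^\vee$. Note that a nonzero section of $E_L^\vee$ vanishes nowhere.

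Let $Y_p(E)\subset E_p^\vee$ be the closed cone of those $\sigma$ which extend along some line through $p$. For $\sigma\in Y_p(E)$, the lines along which $\sigma$ extends form the zero locus of a section of a bundle of rank $c$ on $G_p$. So they sweep out a closed set of dimension $\ge n-c$.

\begin{lem}\label{cone}
Suppose that $c<n$ and that $c(E)=N/D$ as in \eqref{ND}. Then
$$c(U^p)=\prod_{i=1}^a\prod_{l=0}^{a_i-1}(1+lh)\cdot\prod_{j=1}^b\prod_{l=1}^{b_j}(1-lh),$$
and $Y_p(E)$ has codimension $\le a$ in $E_p^\vee$.
\end{lem}

\begin{proof}
Rank and Chern classes determine a class in $K(\P^n)$. So $[E]$ equals $\sum[\Oc(a_i)]-\sum[\Oc(-b_j)]$ up to a multiple of $[\Oc]$. Therefore
$$[U]=\sum[S^{a_i-1}\mathcal S^\vee]+\sum[S^{b_j-1}\mathcal S\otimes\det\mathcal S].$$
On $G_p$ we have $\mathcal S\cong\Oc\oplus\Oc(-1)$, and the formula follows. It shows that $c_{c-a}(U^p)\ne0$.

If $Y_p(E)$ had codimension $>a$, some subspace of dimension $a+1$ would meet it only in $0$. This would give a trivial subbundle of rank $a+1$ in $(U^p)^\vee$, and force $c_{c-a}(U^p)=0$.
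\end{proof}

\begin{prop}\label{split}
Let $V$ be a bundle of rank $r$ on $\P^m$, $m\ge2$, which is nonnegative on lines and has $c_1(V)=g<m$. Suppose that $c(V)=N=\prod_{i=1}^a(1+a_ix)$ with positive integers $a_i$. Then $V\cong(r-a)\Oc\oplus\bigoplus\Oc(a_i)$.
\end{prop}

\begin{proof}
We have $r\ge a$, because $c_a(V)\ne0$. We use induction on $r+g$, the case $r=0$ being trivial.

I. {\bf Assume} that no $V_L$ has a trivial summand. Then $Y_p(V)=0$, so $r=a$ by Lemma~\ref{cone}. The bundle $V(-1)$ satisfies the hypotheses, and we are done by induction.

II. {\bf Assume} that some $V_L$ has a trivial summand. It is enough to find a nonzero morphism $V\to\Oc$. Such a morphism is surjective, and its kernel is nonnegative on lines, with the same Chern classes as $V$. The kernel splits by induction, and then so does $V$.

Let $X$ be the projective bundle of lines in $V^\vee$, and put $\xi=c_1(\Oc_X(1))$. A line $L$ and a nonzero section of $V_L^\vee$, taken up to scalars, define a lifting of $L$ to $X$ on which $\Oc_X(1)$ is trivial. These liftings form a $\P^1$-bundle $\mathcal C\to\mathcal V$ over a projective scheme. The total space $\mathcal C$ maps bijectively onto the zero locus of a section of $U^\vee\otimes\Oc(\xi-x)$ on $X\times_{\P^m}\Phi$. Hence each component of $\mathcal C$ has dimension $\ge\dim X+m-1-g$.

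(a) Fix a component $\mathcal C_0\to\mathcal V_0$. Let $Z\subset X$ be its image, and let $e$ be the codimension of $Z$. The curves of $\mathcal C_0$ through any point of $Z$ sweep out a subset of $Z$ of dimension $\ge m-g+e$. Let $\Gamma\subset Z$ be cut out by $m-g+e$ general very ample divisors, so that $\dim\Gamma=r-1+g-2e$. Every point of $Z$ is joined to $\Gamma$ by a curve of $\mathcal C_0$.

Consider the pairs in $\mathcal C_0\times_{\mathcal V_0}\mathcal C_0$ whose first member maps into $\Gamma$. They form a projective scheme which maps to $\Gamma$ and onto $Z$, and the two pull-backs of $\Oc_X(1)$ to it are isomorphic. So $\xi^{\dim\Gamma+1}\cap[Z]=0$ with rational coefficients.

Write $[Z]=\sum(-1)^i\nu_ix^i\xi^{e-i}$, using only terms with $i\le m$ and $e-i\le r-1$. Put $\nu=\sum\nu_ix^i\ne0$. Pushing forward to $\P^m$ shows that
\begin{equation}\label{coef}
\int_Z x^{m-j}\xi^{\,r-1-e+j}=\text{the coefficient of $x^j$ in }\frac{\nu(-x)}{N(-x)},
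\end{equation}
whenever both exponents are $\ge0$. This number vanishes for $g-e<j\le m$. Hence
$$\nu\equiv N\delta\pmod{x^{m+1}}$$
for a polynomial $\delta\ne0$ of degree $\le g-e$.

(b) Let $w$ be the common order of vanishing of $\nu$ and $\delta$ at $0$. Put $e'=e-w$ and $d'=g-e-w$, so that $0\le e'\le r-1$ and $d'\ge0$. We have $e'+d'+1\le m-w$. So the coefficients of $x^{e'+1},\dots,x^{e'+d'+1}$ in $N\cdot(\delta/x^w)$ vanish, and therefore
$$\det\big(c_{e'+1+i-j}(V)\big)_{0\le i,j\le d'}=0.$$
This determinant is the Schur polynomial of the rectangle with $e'+1$ rows and $d'+1$ columns, evaluated at $a_1,\dots,a_a$. It is positive if $e'<a$. Hence $e-w\ge a$, and in particular $r>a$.

(c) Since $r>a$, Lemma~\ref{cone} shows that the image of $\mathcal C$ has codimension $\le a$ in $X$. So we may choose $\mathcal C_0$ with $e\le a$. By (b), $w=0$ and $e=a$. The polynomial $N\delta$ has degree $\le g<m$, so $\nu=N\delta$, and $\delta$ is a nonzero constant. By \eqref{coef} with $j=0$ and $j=1$, the variety $Z$ dominates $\P^m$ and
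$$\int_Zx^{m-1}\xi^{r-a}=0.$$

Let $L$ be a general line. The part $Z_L$ of $Z$ over $L$ has pure dimension $r-a$. Over $L$, the bundle $\Oc_X(1)$ defines a morphism to the projective space of lines in $H^0(V_L)^\vee$, which embeds each fibre of $X$. By the last formula, this morphism lowers the dimension of every component of $Z_L$. So for each point $(p,\sigma)$ of $Z_L$, the functional $s\mapsto\sigma(s(p))$ on $H^0(V_L)$ also factors through evaluation at a second point $p'\ne p$. The sections vanishing at $p'$ generate the positive summands of $V_L$ at $p$. Hence $\sigma$ extends along $L$.

Now take $p$ general and $(p,\sigma)\in Z$. The section of $(U^p)^\vee$ defined by $\sigma$ vanishes on a dense set, hence everywhere. So $\sigma$ extends along every line through $p$. On $q^{-1}(G_p)$, which is the blow-up of $\P^m$ at $p$, the morphism $q^*\mathcal H\to\Oc$ given by $s\mapsto\sigma(s(p))$ therefore factors through the quotient $\mu^*V$ in \eqref{flag}. It descends to a nonzero morphism $V\to\Oc$.
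\end{proof}

\section{Vector Bundles on $\P^n$, $n\ge2c_1$}

We prove (ii). Let $W=H^0(E)$ and $F=P(E)$. For each point $p$, the subspaces $E_p^\vee\subset W^\vee$ and $F_p^\vee\subset W$ are annihilators of each other. An element of $W^\vee$, viewed as a section of $F$, vanishes at $p$ exactly when it lies in $E_p^\vee$.

By Lemma~\ref{chern}, $c(E)=N(x)/D(x)$ and $c(F)=D(-x)/N(-x)$. The polynomials $N$ and $D$ are coprime, of degrees $a$ and $b$, with $a+b\le c$.

Let $W_B\subset W^\vee$ be the span of all the cones $Y_p(E)$, and let $W_A\subset W$ be its annihilator.

\begin{lem}\label{compress}
For every $p$, the space $W_B\cap E_p^\vee$ has codimension $\le a$ in $E_p^\vee$ and codimension $\le b$ in $W_B$. The space $W_A\cap F_p^\vee$ has codimension $\le b$ in $F_p^\vee$ and codimension $\le a$ in $W_A$.
\end{lem}

\begin{proof}
An element $\sigma\in Y_p(E)$ vanishes, as a section of $F$, on a set of dimension $\ge n-c$. The same holds for an element $s\in Y_{p'}(F)$, as a section of $E$. Since $n\ge2c$, the two sets have a common point $z$. Then $\sigma\in E_z^\vee$ and $s\in F_z^\vee$, so $\sigma(s)=0$. Thus $W_A$ contains all the cones $Y_{p'}(F)$.

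Lemma~\ref{cone} now gives the bounds on the codimensions in $E_p^\vee$ and in $F_p^\vee$. These codimensions are the ranks of $W_A\to E_p$ and of $W_B\to F_p$, which gives the other two bounds.
\end{proof}

Consider the rational map $p\mapsto W_B\cap E_p^\vee$ from $\P^n$ to a Grassmannian of subspaces of $W_B$. Let $\pi:\widetilde\P\to\P^n$ be the closure of its graph. The tautological bundle $\mathcal K$ on $\widetilde\P$ is a subbundle both of $W_B\otimes\Oc$ and of $\pi^*E^\vee$. Put
$$\widetilde B=(W_B\otimes\Oc)/\mathcal K,\qquad \widetilde A=\ker(\pi^*E\to\mathcal K^\vee).$$
These bundles have ranks $\le b$ and $\le a$ respectively, and $c(\widetilde A)=\pi^*c(E)\,c(\widetilde B^\vee)$. So for every subvariety $\Gamma\subset\widetilde\P$,
\begin{equation}\label{push}
D\cdot\pi_*\big(c(\widetilde A)\cap[\Gamma]\big)=N\cdot\pi_*\big(c(\widetilde B^\vee)\cap[\Gamma]\big)\quad\text{in }\Z[x]/(x^{n+1}).
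\end{equation}

\begin{lem}\label{small}
The bundles $\widetilde A$ and $\widetilde B$ have ranks $a$ and $b$, and
$$\pi_*c(\widetilde A)=N,\qquad\pi_*c(\widetilde B^\vee)=D.$$
Moreover, $\pi$ is an isomorphism outside a closed subset of $\P^n$ of dimension $\le a+b-2$.
\end{lem}

\begin{proof}
Take $\Gamma=\widetilde\P$ in \eqref{push}. The two push-forwards have constant term $1$ and degrees $\le a$ and $\le b$. Since $a+b\le n$, the relation is an identity of polynomials. As $N$ and $D$ are coprime, the first assertions follow.

Suppose that the fibres of $\pi$ have positive dimension over a nonempty set of dimension $s\ge a+b-1$. Choose $\Gamma$ of dimension $s+1$ with $\dim\pi(\Gamma)=s$. The two push-forwards in \eqref{push} are then $x^{n-s}N_1$ and $x^{n-s}D_1$, with $\deg N_1<a$ and $\deg D_1<b$. We have $D_1(0)\ne0$, because $\det\widetilde B$ is ample on the fibres of $\pi$.

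Now $DN_1\equiv ND_1$ modulo $x^{s+1}$, and both sides have degree $\le a+b-1\le s$. So $DN_1=ND_1$, and $D$ divides $D_1$. This is impossible. The last assertion follows from Zariski's main theorem.
\end{proof}

Let $\Lambda$ be a general linear subspace of dimension $c+1\ge3$. Since $(c+1)+(a+b-2)<n$, the map $\pi$ is an isomorphism near $\Lambda$. So on $\Lambda$ we have exact sequences of vector bundles
$$0\to A\to E_\Lambda\to\mathcal K^\vee\to0,\qquad 0\to B^\vee\to W_B^\vee\otimes\Oc\to\mathcal K^\vee\to0,$$
with $c(A)=N(x)$ and $c(B)=D(-x)$. The bundle $B$ is globally generated.

We claim that $A$ is globally generated too. Lemma~\ref{compress} is symmetric, so the same construction applies to $F$ and $W_A$. It gives on $\Lambda$ a bundle $A'=(W_A\otimes\Oc)/\mathcal K'$ of rank $a$ with $c(A')=N$. Here $\mathcal K'\subset F^\vee_\Lambda$, and $\mathcal K'_p=W_A\cap F_p^\vee$ for general $p$. The evaluation map $W_A\otimes\Oc\to E_\Lambda$ kills $\mathcal K'$, and its image annihilates $\mathcal K$. It therefore induces a generically injective morphism $A'\to A$. This is an isomorphism, since the two bundles have the same rank and first Chern class.

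Proposition~\ref{split} now gives $A\cong\bigoplus\Oc(a_i)$ and $B\cong\bigoplus\Oc(b_j)$. As $H^1(A)=0$, the map $W_B^\vee\otimes\Oc\to\mathcal K^\vee$ lifts to $E_\Lambda$, and we obtain
$$0\to B^\vee\to(W_B^\vee\otimes\Oc)\oplus A\to E_\Lambda\to0.$$
By {\bf B}, the bundle $E$ has a resolution of the same shape. This proves (ii).

\section{Vector Bundles Generated on Lines}

We prove (iii). The hypothesis implies $n\ge2c$ and $n\ge4$. Fix a point $p$. By Lemmas~\ref{chern} and~\ref{cone},
$$c(U^p)=\prod_{i=1}^c(1+k_ih),$$
where the $k_i$ are integers $\le c-1$ and the negative ones have sum $\ge-c(c+1)/2$.

The summands of $E_L(-1)$ have degree $\le c-1$. So a nonzero section of $E_L(-1)$ vanishes at $p$ to order at most $c-1$. Taking jets of order $c-1$ at $p$ embeds $U^p$, as a subbundle, in a bundle on $G_p$ filtered with quotients $E_p\otimes\Oc(l)$, $0\le l\le c-1$. Hence $(U^p)^\vee(c-1)$ is nonnegative on lines. Its first Chern class is at most
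$$c(c-1)+\frac{c(c+1)}2=\frac{c(3c-1)}2<n-1.$$
By Proposition~\ref{split}, $U^p\cong\bigoplus\Oc(k_i)$.

Let $r$ be the rank of $E$. On the fibre of $\mu$ over $p$ we have $\mathcal Y\cong\Oc(1)$, so \eqref{flag} shows that $\mathcal H$ restricts to $U^p(1)\oplus r\Oc$ on $G_p$. Let $H$ be a hyperplane not containing $p$. Embed it in $\Phi$ by $z\mapsto(z,\overline{pz})$. Then $q$ identifies $H$ with $G_p$, and $\mathcal Y$ is trivial on $H$. So \eqref{flag} restricts to
$$0\to\bigoplus_{i=1}^c\Oc(k_i)\to r\Oc\oplus\bigoplus_{i=1}^c\Oc(k_i+1)\to E_H\to0.$$
Cancel summands to get a minimal resolution $0\to L_1\to L_0\to E_H\to0$.

\emph{Every summand of $L_1$ has negative degree.} A summand of degree $\ge0$ would map to $L_0$ by at most $c$ forms of positive degree. These have a common zero on $H$, whereas $L_1$ is a subbundle.

\emph{Every summand of $L_0$ has degree $\ge0$.} Suppose that $\Oc(l)$ is a summand with $l<0$. The map $L_1\to\Oc(l)$ is given by forms of degrees $d_i=l-k_i>0$, and
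$$\sum(d_i+1)\le\frac{c(c+1)}2<n-1.$$
These forms have a common zero on $H$. The lines of $H$ through that zero on which they all vanish are defined by $\sum d_i$ equations in a $\P^{n-2}$, so such a line $L$ exists. Then $\Oc_L(l)$ is a quotient of $E_L$, a contradiction.

So $E_H$ has a resolution of the form \eqref{res}, and by {\bf B} so does $E$. This proves (iii).

\section{A Vector Bundle on $\P^5$ in Characteristic $2$}

We prove (iv). The bundle is the pull-back of the dual spinor bundle under the inseparable morphism from $\P^5$ to the five-dimensional quadric, cf.\ \cite{Ta}, \cite{Fa}. We construct it directly.

Let $\operatorname{char}k=2$. On $k^6=k^3\oplus(k^3)^\vee$ consider the quadratic form $Q(u,w)=w(u)$. Its polar form $\beta$ is nondegenerate. Let $\gamma(u,w)$ be the endomorphism of the $8$-dimensional space $\bigwedge^\bullet k^3$ given by the sum of exterior product with $u$ and contraction with $w$. Then
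$$\gamma(v)^2=Q(v),\qquad\gamma(v)\gamma(v')+\gamma(v')\gamma(v)=\beta(v,v').$$
Write $v^{(2)}$ for the vector obtained by squaring the coordinates of $v$, and put
$$M(v)=\gamma(v^{(2)})+Q(v)\cdot\mathrm{id}.$$
This is an $8\times8$ matrix of quadratic forms, and $M(v)^2=Q(v^{(2)})+Q(v)^2=0$.

For $v\ne0$, choose $v'$ with $\beta(v^{(2)},v')=1$. Then $M(v)\gamma(v')+\gamma(v')M(v)=\mathrm{id}$, so the kernel of $M(v)$ equals its image. Hence the image $E$ of $M:8\Oc\to8\Oc(2)$ is a globally generated bundle of rank $4$ on $\P^5$, with an exact sequence
\begin{equation}\label{spin}
0\to E(-2)\to8\Oc\to E\to0.
\end{equation}

This sequence gives $c_1(E)=4$ and $c_2(E)=8$. The bundles $\Omega^1(2)$ and $\Omega^3(4)$ have $c_2=7$ and $c_2=9$, so $E$ comes from neither of them.

Suppose that $E$ is standard. Then $H^i_*(E)=0$ for $1\le i\le3$, and \eqref{spin} gives $H^4_*(E(-2))\cong H^3_*(E)=0$. By {\bf A}, $E$ splits. So does the sequence \eqref{spin}, which makes $E$ trivial and contradicts $c_1(E)=4$. This completes the proof of the Theorem.

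\end{document}
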